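\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Iso-resonant potentials in higher dimensions]{Compactness of iso-resonant potentials in all even dimensions, and for small potentials in odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V_0$ be a smooth real potential supported in a closed ball of $\R^d$, and let $\I_R(V_0)$ consist of the potentials of the same kind that have the same resonances as $V_0$. This set is known to be compact in the $C^\infty$-topology for $d\le 3$. We prove that it is compact in every even dimension, with no further hypothesis. The key point is that in even dimensions the resonances determine every eigenvalue of the scattering matrix, and hence the distribution function of the X-ray transform of the potential. In odd dimensions $d\ge5$ we prove compactness when $V_0$ is small in the scale-invariant space $\dot H^{d/2-2}$. In neither case is any bound assumed on the other members of $\I_R(V_0)$. We also obtain compactness without loss of derivatives for potentials of finite Sobolev regularity.
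\end{abstract}

\maketitle
\tableofcontents

\section{The problem and the main results}\label{sec:intro}

Let $d\ge2$, let $V$ be a bounded, real-valued, compactly supported function on $\R^d$, and put $H_V=-\Delta+V$. Choose a real $\chi\in C_0^\infty(\R^d)$ with $\chi V=V$. The cut-off resolvent $\cR_V(\lambda)=\chi(H_V-\lambda^2)^{-1}\chi$ continues meromorphically from the upper half-plane to $\C$ if $d$ is odd, and to the logarithmic cover $\Lambda$ of $\C\setminus\{0\}$ if $d$ is even. Its poles, including those that come from eigenvalues, are the resonances of $H_V$. We call two potentials \textbf{iso-resonant} if they have the same nonzero resonances with the same multiplicities. Our results remain true if the multiplicities at $\lambda=0$ are also required to agree; see Remark \ref{rem:zero}.

Translations preserve resonances, so we confine the supports to a closed ball $\overline B_R$ about the origin. For $V_0\in C_0^\infty(\overline B_R;\R)$, set
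\[
\I_R(V_0)=\{V\in C_0^\infty(\overline B_R;\R): V \text{ is iso-resonant with } V_0\}.
\]
Hislop and Wolf \cite{HW} proved that iso-resonant sets are compact in the $C^\infty$-topology in dimensions one and three, and Christiansen \cite{Ch} proved this in dimension two. We extend their theorem as follows.

\begin{theorem}\label{thm:main}
Let $V_0\in C_0^\infty(\overline B_R;\R)$. The set $\I_R(V_0)$ is compact in the $C^\infty$-topology in each of the following cases:
\begin{enumerate}
\item $d$ is even and $V_0$ is arbitrary;
\item $d\ge5$ is odd and $\||\nabla|^{d/2-2}V_0\|_2\le\varepsilon_d$, where $\varepsilon_d>0$ depends only on $d$.
\end{enumerate}
In both cases, each Sobolev norm is bounded on $\I_R(V_0)$ by a constant independent of $R$.
\end{theorem}

The closest earlier result for $d\ge4$ is \cite[Theorem 1.3]{Ch}. It states, for even $d$, that the part of the iso-resonant set satisfying an \emph{a priori} bound in $H^s$, $s>d/2-2$, is compact. Part (1) removes this hypothesis. In part (2) the exponent is the endpoint $d/2-2$, and the condition concerns $V_0$ alone.

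The restriction $d\le3$ goes back to Br\"uning's theorem \cite{Br} on iso-spectral potentials on compact manifolds. In that setting Donnelly \cite{Do} proved compactness under a bound in $H^s$, $s>d/2-2$, and also for nonnegative potentials when $d\le9$. These proofs use the heat invariants, starting from $\int V^2$. Under the natural scaling $V\mapsto k^2V(k\,\cdot)$ this integral is multiplied by $k^{4-d}$, so it does not prevent concentration when $d\ge4$.

In even dimensions we find a resonance invariant that does prevent it. The X-ray transform of $V$ is
\[
\X V(\omega,y)=\int_\R V(y+s\omega)\,ds,\qquad \omega\in\Sph,\quad y\in\omega^\perp ,
\]
and we give the space of lines the measure $dy\,d\omega$.

\begin{theorem}\label{thm:xray}
Let $d$ be even, and let $V,V_0$ be continuous, compactly supported, real iso-resonant potentials. If $d=4$, assume that both are smooth. Then:
\begin{enumerate}
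\item for every $\lambda>0$, the scattering matrices $S_V(\lambda)$ and $S_{V_0}(\lambda)$ have the same eigenvalues different from $1$, with the same multiplicities;
\item $\X V$ and $\X V_0$ are equimeasurable. In particular, $\|\X V\|_p=\|\X V_0\|_p$ for $1\le p\le\infty$.
\end{enumerate}
\end{theorem}

The proof builds on three earlier results. Christiansen \cite{Ch} showed that the resonances determine $\det S_V$. Christiansen and Hislop \cite{CH} related the values of $S_V$ on different sheets of $\Lambda$. Bulger and Pushnitski \cite{BP} computed the high-energy density of the eigenvalues of $S_V$. The resulting invariants are analogous to Weinstein's band invariants on the sphere \cite{We}.

Our estimates also apply to less regular potentials. For a real $V_0\in H^m(\R^d)$ supported in $\overline B_R$, let $\I^m_R(V_0)$ be the set of potentials of the same kind that are iso-resonant with $V_0$.

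\begin{proposition}\label{prop:sobolev}
Let $d=3$, or let $d\neq4$ be even. For every integer $m>d/2$, the set $\I_R^m(V_0)$ is compact in $H^m(\R^d)$.
\end{proposition}

That Sobolev regularity is shared by iso-resonant bounded potentials is due to Smith and Zworski \cite{SZ} and to Christiansen \cite{Ch}. For $d=3$, the 2018 version of \cite{HW} gives compactness of $\I_R^m(V_0)$ in $H^{m-3}$, assuming a finite expansion of the wave trace. Such expansions were later studied by Smith \cite{Sm}.

We do not settle the case of large $V_0$ in odd dimensions $d\ge5$. Remark \ref{rem:odd} reduces it to a bound on $\|\X V\|_\infty$.

\subsection{Outline of the proof}
In section \ref{sec:res} we prove Theorem \ref{thm:xray}. The values of $\det S_V$ at the points of $\Lambda$ above $\pm\lambda$ determine the entire function $w\mapsto\det(I+w(S_V(\lambda)-I))$ at all positive integers. This function has exponential type zero, so it is determined everywhere. Section \ref{sec:heat} treats the heat trace. In section \ref{sec:bounds} we show that a single heat invariant controls the $H^m$-norm of $V$, provided that for large $k$ the part of $V$ with frequencies below $k$ is small compared with $k^2$. In even dimensions the X-ray transform bounds this part by $Ck$. Compactness follows in sections \ref{sec:compact} and \ref{sec:less}. For small $V_0$ in odd dimensions the required bound comes from an induction on scales, which uses the heat trace at all times. It is given in section \ref{sec:odd}, with the help of the standard facts collected in section \ref{sec:standard}.

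\subsection{Notation}
We write $\|\cdot\|_p$ and $\|\cdot\|_{m,2}$ for the norms of $L^p$ and $H^m$, and $\|\cdot\|$ and $\|\cdot\|_{\HS}$ for the operator and Hilbert--Schmidt norms. The Fourier transform is normalized by $V(x)=\int e^{ix\cdot\xi}\hat V(\xi)\,d\xi$. Fix a smooth radial function $0\le\phi\le1$ that equals $1$ for $|\xi|\le1/2$ and $0$ for $|\xi|\ge1$. For $k>0$, let $P_k$ be the Fourier multiplier $\phi(\xi/k)$. All potentials are real.

\section{Resonances and the scattering matrix}\label{sec:res}

\subsection{Determinants}
The multiplicity $m_V(\lambda)$ of a nonzero resonance is the rank of the residue of the continued resolvent. Fix an integer $p>d/2$. On $\C\setminus\{0\}$ or $\Lambda$, according to the parity of $d$, the function $\cR_0(\lambda)$ is holomorphic with values in the $p$-th Schatten class. The regularized determinant
\[
D_V(\lambda)={\det}_p(I+V\cR_0(\lambda))
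\]
is holomorphic there, is not identically zero, and vanishes at $\lambda$ to order $m_V(\lambda)$. See \cite[section 3.4]{DZ} for odd $d$ and \cite{Ch} for even $d$. The next lemma is the closedness argument of \cite{HW,Ch}.

\begin{lemma}\label{lem:closed}
If the potentials $V_j$ are supported in $\overline B_R$, are iso-resonant with $V_0$, and converge uniformly to $V$, then $V$ is iso-resonant with $V_0$.
\end{lemma}

\begin{proof}
Take $\chi=1$ on $\overline B_R$. Since $\det_p$ is Lipschitz on bounded subsets of the Schatten class, $D_{V_j}\to D_V$ locally uniformly. The functions $D_{V_j}$ all have the same zeros with the same orders, and $D_V\not\equiv0$. Hurwitz's theorem gives the result.
\end{proof}

For $\lambda>0$, the operator $I+V\cR_0(\lambda)$ is invertible, and the scattering matrix is the unitary operator on $L^2(\Sph)$ given by
\begin{equation}\label{eq:S}
S_V(\lambda)=I-2\pi i\,\Gamma(\lambda)T(\lambda)\Gamma(\lambda)^*,
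\end{equation}
where
\begin{gather*}
T(\lambda)=(I+V\cR_0(\lambda))^{-1}V=V-V\cR_V(\lambda)V,\\
(\Gamma(\lambda)f)(\omega)=2^{-1/2}(2\pi)^{-d/2}\lambda^{(d-2)/2}\int e^{-i\lambda x\cdot\omega}\chi(x)f(x)\,dx .
\end{gather*}
Since $\|\Gamma(\lambda)\|_{\HS}^2\le C\lambda^{d-2}$, the operator $S_V(\lambda)-I$ is of trace class. Formula \eqref{eq:S} continues meromorphically in $\lambda$. The order of $\det S_V$ at a nonzero point $\lambda$ is $m_V(\bar\lambda)-m_V(\lambda)$; see \cite[chapter 3]{DZ} and \cite[Theorem 4.5]{CH}. Thus $\det S_V/\det S_{V_0}$ has neither zeros nor poles if $V$ and $V_0$ are iso-resonant. We use the following known consequences.

\begin{proposition}\label{prop:det}
Let $V,V_0$ be bounded, compactly supported and iso-resonant.
\begin{enumerate}
\item Let $d$ be even, and if $d=4$ let $V,V_0$ be smooth. Then $\det S_V=\det S_{V_0}$ on $\Lambda$.
\item If $d$ is odd, then $\det S_V=e^{g}\det S_{V_0}$ for a polynomial $g$.
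\end{enumerate}
\end{proposition}

Part (1) is a case of \cite[Theorem 1.4]{Ch}. Part (2) follows from Hadamard's theorem, because in odd dimensions $\det S_V$ is meromorphic of finite order and unimodular on $\R$ \cite[section 2.1]{SZ}.

\subsection{The eigenvalues of the scattering matrix in even dimensions}
The next identity is an iterated form of the functional equation in \cite{CH}. We include its derivation.

\begin{lemma}\label{lem:sheets}
Let $d$ be even, $\lambda>0$, and $A=S_V(\lambda)-I$. For each integer $n\ge0$, the function $\det S_V$ is holomorphic at $e^{in\pi}\lambda\in\Lambda$, and
\begin{equation}\label{eq:sheets}
\det S_V(e^{in\pi}\lambda)=\frac{\det(I+(n+1)A)}{\det(I+nA)} .
\end{equation}
\end{lemma}

\begin{proof}
1. As $d$ is even, $\Gamma(z)$ and $\Gamma^\sharp(z):=\Gamma(\bar z)^*$ are entire. Let $Jf(\omega)=f(-\omega)$. Then $\Gamma(-z)=\pm J\Gamma(z)$ and $\Gamma^\sharp(-z)=\pm\Gamma^\sharp(z)J$, both with the sign $(-1)^{(d-2)/2}$. In particular $\Gamma^\sharp\Gamma$ is even in $z$. Stone's formula
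\[
\cR_0(z)-\cR_0(e^{i\pi}z)=2\pi i\,\Gamma^\sharp(z)\Gamma(z)
\]
holds for $z>0$, and hence on $\Lambda$. Write $\Gamma=\Gamma(\lambda)$ and $T=T(\lambda)$. By iteration, $\cR_0(e^{in\pi}\lambda)=\cR_0(\lambda)-2\pi in\,\Gamma^*\Gamma$, so
\begin{equation}\label{eq:factor}
I+V\cR_0(e^{in\pi}\lambda)=(I+V\cR_0(\lambda))\,(I-2\pi in\,T\Gamma^*\Gamma).
\end{equation}

\noindent
2. The operator $I-2\pi in\,\Gamma T\Gamma^*=I+nA=nS_V(\lambda)-(n-1)I$ is invertible, since $S_V(\lambda)$ is unitary and $|n|\ne|n-1|$. Hence the last factor in \eqref{eq:factor} is invertible, and
\[
T(e^{in\pi}\lambda)=(I-2\pi in\,T\Gamma^*\Gamma)^{-1}T .
\]
Using $\Gamma(I-2\pi in\,T\Gamma^*\Gamma)=(I+nA)\Gamma$ in the continuation of \eqref{eq:S}, we find
\[
JS_V(e^{in\pi}\lambda)J=I+(I+nA)^{-1}A=(I+nA)^{-1}(I+(n+1)A).
\]
Taking determinants gives \eqref{eq:sheets}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:xray}]
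1. Fix $\lambda>0$. Let $e^{i\theta_j(\lambda)}$, with $\theta_j\in[-\pi,\pi)\setminus\{0\}$, be the eigenvalues of $S_V(\lambda)$ other than $1$. Put
\[
f_V(w)=\det\big(I+w(S_V(\lambda)-I)\big)=\prod_j\big(1+w(e^{i\theta_j}-1)\big).
\]
Since $\sum_j|e^{i\theta_j}-1|<\infty$, this function is entire and $|f_V(w)|\le C_\epsilon e^{\epsilon|w|}$ for every $\epsilon>0$. Lemma \ref{lem:sheets} gives
\[
f_V(n)=\prod_{l=0}^{n-1}\det S_V(e^{il\pi}\lambda),\qquad n=1,2,\dots
\]
By Proposition \ref{prop:det}, $f_V-f_{V_0}$ vanishes at every positive integer. By Jensen's formula, a nonzero entire function of exponential type zero has only $o(r)$ zeros in $|w|\le r$. Hence $f_V=f_{V_0}$. The zeros of $f_V$ are the numbers $(1-e^{i\theta_j})^{-1}$, so (1) follows.

\noindent
2. Bulger and Pushnitski \cite[Theorem 1.1]{BP} proved the following for $d\ge2$ and continuous real $V$ with $|V(x)|\le C(1+|x|)^{-\rho}$, $\rho>1$. For every $\psi\in C_0^\infty(\R\setminus\{0\})$,
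\[
\lim_{\lambda\to\infty}\lambda^{1-d}\sum_j\psi(\lambda\theta_j(\lambda))
=(2\pi)^{1-d}\int_{\Sph}\int_{\omega^\perp}\psi\big(-\tfrac12\X V(\omega,y)\big)\,dy\,d\omega .
\]
By (1), the left side is the same for $V$ and $V_0$. So the images of the measure $dy\,d\omega$ under $\X V$ and $\X V_0$ agree on $\R\setminus\{0\}$. This is (2).
\end{proof}

For odd $d$ the jump in Stone's formula is odd in $z$. Successive jumps then cancel, and the argument gives nothing beyond $\det S_V$.

\section{The heat trace and the heat invariants}\label{sec:heat}

\subsection{A series for the heat trace}
Let $V$ be continuous and rapidly decreasing, with $\hat V\in L^1$. Define $Z_V$ and $Q_V$ by
\begin{equation}\label{eq:Z}
Z_V(t)=\Tr(e^{-tH_V}-e^{-tH_0})=(4\pi t)^{-d/2}\Big(-t\int V+t^2Q_V(t)\Big).
\end{equation}
We use a Fourier representation of $Q_V$ of the kind found in \cite{BS,SZ}. If $\beta$ is the standard Brownian bridge on $[0,1]$, the Feynman--Kac formula reads
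\[
(4\pi t)^{d/2}Z_V(t)=\int\mathbb E\Big[\exp\Big(-t\int_0^1V(x+\sqrt{2t}\,\beta_s)\,ds\Big)-1\Big]dx .
\]
Expanding the exponential gives
\begin{equation}\label{eq:Q}
Q_V(t)=\sum_{n\ge2}\frac{(-t)^{n-2}}{n!}M_n(t;V,\dots,V),
\end{equation}
with the symmetric multilinear forms
\[
M_n(t;f_1,\dots,f_n)=(2\pi)^d\int_{[0,1]^n}\int_{\Sigma_n}e^{-tq(s,\xi)}\prod_{a=1}^n\hat f_a(\xi_a)\,d\xi\,ds .
\]
Here $\Sigma_n=\{\xi_1+\dots+\xi_n=0\}$ carries the measure $d\xi_1\cdots d\xi_{n-1}$, and $q(s,\xi)$ is the variance of $\sum_a\xi_a\cdot\beta_{s_a}$. Thus $q$ is a quadratic form in $\xi$, and $0\le q\le(\sum_a|\xi_a|)^2$. For $n=2$,
\begin{equation}\label{eq:M2}
M_2(t;V,V)=(2\pi)^d\int_0^1\!\!\int e^{-tu(1-u)|\xi|^2}|\hat V(\xi)|^2\,d\xi\,du .
\end{equation}
In particular $Q_V(0)=\frac12\|V\|_2^2$.

Two elementary facts will be used repeatedly. On $\Sigma_n$, the second largest of the $|\xi_a|$ is at least $1/n$ times the largest. Also, for $a\ne b$,
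\begin{equation}\label{eq:young}
\int_{\Sigma_n}\prod_c|g_c(\xi_c)|\,d\xi\le\|g_a\|_2\|g_b\|_2\prod_{c\ne a,b}\|g_c\|_1 .
\end{equation}
The first fact gives $q^l\le n^{3l}\sum_{a\neq b}|\xi_a|^l|\xi_b|^l$. Therefore, for $t\ge0$,
\begin{equation}\label{eq:Mbound}
|\partial_t^lM_n(t;f_1,\dots,f_n)|\le C_l\,n^{3l}\sum_{a\ne b}\|f_a\|_{l,2}\|f_b\|_{l,2}\prod_{c\ne a,b}\|\hat f_c\|_1 .
\end{equation}

Now let $V\in H^m$ have compact support, where $m>d/2$ is an integer. Then $\hat V\in L^1$, and $Q_V\in C^m[0,\infty)$ by \eqref{eq:Mbound}. The heat invariants are the coefficients in the expansion
\begin{equation}\label{eq:expansion}
Z_V(t)=(4\pi t)^{-d/2}\Big(\sum_{j=1}^{m+2}c_j(V)t^j+o(t^{m+2})\Big),\qquad t\downarrow0 .
\end{equation}
By \eqref{eq:Q} and \eqref{eq:M2},
\begin{equation}\label{eq:cm}
(-1)^mc_{m+2}(V)=\kappa_m\||\nabla|^mV\|_2^2+\sum_{n=3}^{m+2}F_{m,n}(V,\dots,V),\qquad\kappa_m>0,
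\end{equation}
where $F_{m,n}$ is a constant multiple of $\partial_t^{l}M_n|_{t=0}$ and $l=m+2-n$. On Schwartz functions, $F_{m,n}$ is a finite linear combination of integrals $\int\prod_a\partial^{\alpha_a}f_a$ with $\sum_a|\alpha_a|=2l$. By \eqref{eq:Mbound}, it is a bounded multilinear form on $H^s$ whenever $s>\max(d/2,m-1)$.

\subsection{The Birman--Krein formula}
Let $V$ have compact support, and let $-\mu_j^2$ be the negative eigenvalues of $H_V$. Then
\begin{equation}\label{eq:BK}
Z_V(t)=\frac1{2\pi i}\int_0^\infty e^{-t\lambda^2}\partial_\lambda\log\det S_V(\lambda)\,d\lambda+\sum_je^{t\mu_j^2}+m_V(0);
\end{equation}
see \cite[Proposition 2.2]{SZ} and \cite[(2.2)]{Ch}. As in \cite{Ch}, we take the constant $m_V(0)$ in this formula as the multiplicity of $0$. For $d\ge5$ it equals $\dim\ker H_V$.

\begin{lemma}\label{lem:invariants}
Let $V,V_0\in H^m$, $m>d/2$, be compactly supported and iso-resonant. If $d=4$, assume that both are smooth.
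\begin{enumerate}
\item We have $c_j(V)=c_j(V_0)$ for $d/2<j\le m+2$.
\item If $d$ is even, then $Z_V-Z_{V_0}=m_V(0)-m_{V_0}(0)$. If $d$ is odd, then $m_V(0)=m_{V_0}(0)$.
\item If $d\ge5$ is odd and $H_{V_0}$ has no eigenvalue in $(-\infty,0]$, then $H_V\ge0$ and $Q_V=Q_{V_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The negative eigenvalues of $H_V$ and $H_{V_0}$ agree. By Proposition \ref{prop:det} and \eqref{eq:BK}, the difference $Z_V-Z_{V_0}$ is a finite sum $\sum_{l\ge0}\gamma_lt^{-l/2}$ with $\gamma_0=m_V(0)-m_{V_0}(0)$. For even $d$, the other coefficients vanish. For odd $d$ and $l\ge1$, the coefficient $\gamma_l$ is a multiple of the coefficient of $\lambda^l$ in $g$. Comparison with \eqref{eq:expansion} gives (1). It also gives (2), since \eqref{eq:expansion} has no constant term when $d$ is odd.

\noindent
2. Under the hypotheses of (3), we have $H_V\ge0$, and $\ker H_V=0$ by (2). For odd $d\ge5$, the resolvent has a pole at $0$ only if $0$ is an eigenvalue \cite[section 3.3]{DZ}. So by \eqref{eq:S} both scattering determinants are $1+O(\lambda^{d-2})$ as $\lambda\to0$, and $\gamma_l=0$ for $l<d-2$. By \eqref{eq:Z}, $Q_V-Q_{V_0}$ is then a finite combination of negative powers of $t$. It is bounded as $t\to0$, so it vanishes.
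\end{proof}

\section{Uniform Sobolev bounds on the iso-resonant set}\label{sec:bounds}

The following estimate replaces the induction on the Sobolev index in \cite{Br,Do,HW}.

\begin{proposition}\label{prop:coercive}
Let $m>d/2$ be an integer. There are constants $\eta_m\in(0,1)$ and $C_m$, depending only on $m$ and $d$, with the following property. If $V\in H^m$ has compact support, $K\ge1$, and
\begin{equation}\label{eq:subcritical}
\|P_kV\|_\infty\le\eta_mk^2\qquad\text{for all }k\ge K,
\end{equation}
then
\begin{equation}\label{eq:coercive}
\|V\|_{m,2}^2\le C_m\Big(|c_{m+2}(V)|+K^{2m}\int_{|\xi|\le C_mK}|\hat V|^2\,d\xi\Big).
\end{equation}
\end{proposition}

\begin{proof}
1. Fix $3\le n\le m+2$, and write $F=F_{m,n}$ and $F[f]=F(f,\dots,f)$. Suppose that every $\hat f_c$ is supported in $|\xi|\le k$. By the inequalities of H\"older and Bernstein, for any $a\neq b$,
\begin{equation}\label{eq:bernstein}
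|F(f_1,\dots,f_n)|\le Ck^{2(m+2-n)}\|f_a\|_2\|f_b\|_2\prod_{c\ne a,b}\|f_c\|_\infty .
\end{equation}
Put $\sigma=1/(8m)$ and $k_i=2^iK/\sigma$. Since $F$ is continuous on $H^m$,
\[
F[V]=F[P_{k_0}V]+\sum_{i\ge1}\big(F[P_{k_i}V]-F[P_{k_i/2}V]\big).
\]
By \eqref{eq:subcritical} and \eqref{eq:bernstein}, $|F[P_{k_0}V]|\le CK^{2m}\|P_{k_0}V\|_2^2$.

\noindent
2. Let $k=k_i$ with $i\ge1$. The difference $F[P_kV]-F[P_{k/2}V]$ is a sum of $n$ terms. In each, one argument is $(P_k-P_{k/2})V$, whose frequencies satisfy $k/4\le|\xi|\le k$, and the others are $P_kV$ or $P_{k/2}V$. Write each of the others as $P_{\sigma k}V$ plus a remainder, and expand.

The term with no remainder vanishes, because $(n-1)\sigma k<k/4$ and so the frequencies cannot add up to zero. In every other term, two arguments have Fourier transforms bounded by $|\hat V|$ and supported in $\sigma k/2\le|\xi|\le k$. Since $\sigma k\ge K$, all arguments are bounded by $2\eta_mk^2$. Hence \eqref{eq:bernstein} gives
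\[
|F[P_kV]-F[P_{k/2}V]|\le C\eta_mk^{2m}\int_{\sigma k/2\le|\xi|\le k}|\hat V|^2\,d\xi .
\]

\noindent
3. Summing over $i$, we obtain
\[
|F[V]|\le C\eta_m\||\nabla|^mV\|_2^2+CK^{2m}\|P_{k_0}V\|_2^2,
\]
with $C$ independent of $\eta_m$. For small $\eta_m$, the first term is absorbed by the leading term of \eqref{eq:cm}. This bounds $\||\nabla|^mV\|_2^2$ by the right side of \eqref{eq:coercive}, which also controls the frequencies $|\xi|\le1$.
\end{proof}

\begin{lemma}\label{lem:xray}
If $V$ is continuous and compactly supported, then for all $k>0$,
\[
\|P_kV\|_\infty\le Ck\|\X V\|_\infty,\qquad\int_{|\xi|\le k}|\hat V|^2\,d\xi\le Ck\|\X V\|_2^2,
\]
where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
In polar coordinates about $x$,
\[
\int_{\Sph}\int_\R V(x+s\omega)\,ds\,d\omega=2\int\frac{V(y)}{|x-y|^{d-1}}\,dy=c\,(|\nabla|^{-1}V)(x),
\]
with $c=c(d)>0$. Therefore $\||\nabla|^{-1}V\|_\infty\le C\|\X V\|_\infty$. The operator $(P_r-P_{r/2})|\nabla|$ is convolution with a function of $L^1$-norm $Cr$. Summing over $r=2^{-i}k$, $i\ge0$, gives the first bound. Next, multiply the displayed identity by $V(x)$ and integrate. This gives $\|\X V\|_2^2=c(2\pi)^d\int|\xi|^{-1}|\hat V|^2\,d\xi$, and the second bound follows.
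\end{proof}

In odd dimensions we use the following substitute, which is proved in section \ref{sec:odd}.

\begin{proposition}\label{prop:odd}
Let $d\ge5$ be odd. There are $\delta_0,C>0$, depending only on $d$, such that the following holds for $0<\delta\le\delta_0$. If $V,V_0\in C_0^\infty(\R^d;\R)$ satisfy
\[
\||\nabla|^{d/2-2}V_0\|_2\le\delta,\qquad H_V\ge0,\qquad Q_V=Q_{V_0},
\]
then $\|P_kV\|_\infty\le C\delta^{1/2}k^2$ for all $k>0$.
\end{proposition}

\begin{theorem}\label{thm:bounds}
Let $m>d/2$ be an integer, and let $V,V_0\in H^m$ be compactly supported and iso-resonant. Assume one of the following:
\begin{enumerate}
\item $d$ is even, and $V,V_0$ are smooth if $d=4$;
\item $d=3$;
\item $d\ge5$ is odd, $V,V_0$ are smooth, and $\||\nabla|^{d/2-2}V_0\|_2\le\varepsilon_d$.
\end{enumerate}
Then $\|V\|_{m,2}\le C(m,V_0)$. The constant does not depend on the support of $V$.
\end{theorem}

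\begin{proof}
By Lemma \ref{lem:invariants}, $c_{m+2}(V)=c_{m+2}(V_0)$. It remains to verify \eqref{eq:subcritical} with $K=K(m,V_0)$, and to bound the integral in \eqref{eq:coercive}.

\noindent
1. For even $d$, both follow from Lemma \ref{lem:xray}, because $\|\X V\|_\infty=\|\X V_0\|_\infty$ and $\|\X V\|_2=\|\X V_0\|_2$ by Theorem \ref{thm:xray}.

\noindent
2. For $d=3$, Lemma \ref{lem:invariants} with $j=2$ gives $\|V\|_2=\|V_0\|_2$. Both then follow, since $\|P_kV\|_\infty\le Ck^{3/2}\|V\|_2$.

\noindent
3. Let $d\ge5$ be odd. Sobolev's inequality gives $\|V_0\|_{d/2}\le C\varepsilon_d$. For small $\varepsilon_d$ it follows that $H_{V_0}\ge-\frac12\Delta$, so $H_{V_0}$ has no eigenvalue in $(-\infty,0]$. By Lemma \ref{lem:invariants}, $H_V\ge0$ and $Q_V=Q_{V_0}$. In particular $\|V\|_2=\|V_0\|_2$.

Let $N=(d+1)/2$, and choose $\varepsilon_d\le\delta_0$ so small that $C\varepsilon_d^{1/2}\le\eta_N$, where $C$ is the constant of Proposition \ref{prop:odd}. Then \eqref{eq:subcritical} holds for the index $N$ with $K=1$. This bounds $\|V\|_{N,2}$, and hence $\|V\|_\infty$, in terms of $V_0$. Since $\|P_kV\|_\infty\le C\|V\|_\infty$, condition \eqref{eq:subcritical} now holds for every $m$, with a suitable $K(m,V_0)$.
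\end{proof}

\section{Compactness of $\I_R(V_0)$}\label{sec:compact}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:bounds}, $\I_R(V_0)$ is bounded in every $H^m$, independently of $R$. Take a sequence in $\I_R(V_0)$. The supports lie in $\overline B_R$, so Sobolev embedding, the Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence that converges uniformly together with all derivatives. Its limit lies in $C_0^\infty(\overline B_R;\R)$, and it belongs to $\I_R(V_0)$ by Lemma \ref{lem:closed}.
\end{proof}

\begin{remark}\label{rem:zero}
In \cite{HW,Ch}, iso-resonance includes the condition $m_V(0)=m_{V_0}(0)$. By Lemma \ref{lem:invariants}, this is automatic for odd $d$, and it is equivalent to $Z_V(1)=Z_{V_0}(1)$ for even $d$. By \eqref{eq:Z}, \eqref{eq:Q} and \eqref{eq:Mbound}, $Z_V(1)$ is a continuous function of $V\in H^m$, $m>d/2$, when the supports lie in $\overline B_R$. So the extra condition defines a closed subset, and our compactness results hold with that convention too.
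\end{remark}

\begin{remark}\label{rem:odd}
For odd $d\ge5$ and arbitrary $V_0$, the set $\I_R(V_0)$ is compact if and only if $\|\X V\|_\infty$ is bounded on it. Necessity is clear. For sufficiency, note that $\|\X V\|_2\le C_R\|\X V\|_\infty$, and argue as in even dimensions. We have proved such a bound only under the smallness condition of Theorem \ref{thm:main}.
\end{remark}

\section{Compactness of $\I_R^m(V_0)$}\label{sec:less}

\begin{proof}[Proof of Proposition \ref{prop:sobolev}]
By Theorem \ref{thm:bounds}, any sequence in $\I_R^m(V_0)$ is bounded in $H^m$. Choose $s$ with $\max(d/2,m-1)<s<m$. A subsequence $V_j$ converges to some $V$ weakly in $H^m$, strongly in $H^s$, and hence uniformly. By Lemma \ref{lem:closed}, $V\in\I_R^m(V_0)$, so $c_{m+2}(V_j)=c_{m+2}(V)$ by Lemma \ref{lem:invariants}. The forms $F_{m,n}$ are continuous on $H^s$. Thus \eqref{eq:cm} shows that $\||\nabla|^mV_j\|_2\to\||\nabla|^mV\|_2$. Together with the convergence already obtained, this gives $V_j\to V$ in $H^m$.
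\end{proof}

\section{Appendix: The induction on scales in odd dimensions}\label{sec:odd}

We prove Proposition \ref{prop:odd}. In this section $d\ge5$ is odd, $N=(d+1)/2$, all constants depend only on $d$, and $\delta$ is sufficiently small.

As in \cite{SZ}, we exploit the positivity of the quadratic term \eqref{eq:M2}. Here, however, no bound on $\|V\|_\infty$ is available, so the higher terms of \eqref{eq:Q} cannot be estimated one by one. We expand only in the low-frequency part of $V$, and treat the rest by the convexity of the heat trace.

For $V\in C_0^\infty(\R^d;\R)$ and $k>0$, define the real Schwartz functions
\[
W(x)=k^{-2}V(x/k),\qquad L=P_1W,\qquad U=W-L .
\]
The operator $H_W$ is unitarily equivalent to $k^{-2}H_V$, and
\begin{equation}\label{eq:scaling}
Q_W(t)=k^{d-4}Q_V(t/k^2),\qquad\|P_kV\|_\infty=k^2\|L\|_\infty .
\end{equation}
Put
\[
Y(t)=e^{-tH_W}-e^{-tH_L},\qquad G(t)=\Tr\big(Y(t)+tUe^{-tH_L}\big),\qquad\tilde G(t)=(4\pi t)^{d/2}t^{-2}G(t).
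\]
The two quantities in the induction are
\[
a(k)=\int|\hat W|^2\min(1,|\xi|)^{2N}d\xi=k^{d-4}\int|\hat V|^2\min(1,|\xi|/k)^{2N}d\xi,\qquad b(k)=G(1).
\]
Finally, let $E_W(t)=Q_W(t)-\frac12M_2(t;W,W)$, and define $E_L$ in the same way. Both vanish at $t=0$.

\subsection{Identities for $G$}
Set
\[
h(s,s')=\Tr(Ue^{-sH_W}Ue^{-s'H_L})=\|e^{-sH_W/2}Ue^{-s'H_L/2}\|_{\HS}^2\ge0 .
\]
Two applications of Duhamel's formula give
\[
Y(t)=-\int_0^te^{-uH_L}Ue^{-(t-u)H_L}du+\int_0^t\!\!\int_0^{t-u}e^{-uH_L}Ue^{-sH_W}Ue^{-(t-u-s)H_L}\,ds\,du .
\]
Multiply by $e^{-\tau H_L}$, $\tau\ge0$, and take the trace:
\begin{equation}\label{eq:duhamel}
\Tr(Y(t)e^{-\tau H_L})=-t\Tr(Ue^{-(t+\tau)H_L})+\int_0^t(t-s)h(s,t+\tau-s)\,ds .
\end{equation}
The case $\tau=0$ is
\begin{equation}\label{eq:G1}
G(t)=t^2\int_0^1(1-u)\,h(tu,t(1-u))\,du\ge0 .
\end{equation}
We also have the algebraic identity
\begin{equation}\label{eq:Y2}
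Y(2t)=Y(t)^2+Y(t)e^{-tH_L}+e^{-tH_L}Y(t).
\end{equation}
Taking its trace and using \eqref{eq:duhamel} with $\tau=t$, we get
\begin{equation}\label{eq:G2}
G(2t)=\|Y(t)\|_{\HS}^2+2\int_0^t(t-s)h(s,2t-s)\,ds .
\end{equation}

\subsection{The low frequencies}

\begin{lemma}\label{lem:low}
Suppose that $a(k')\le\delta$ for all $k'\le k$. Then, at scale $k$, we have $\|L\|_\infty\le C\delta^{1/2}$ and $\|U\|_2^2\le Ca(k)$. Moreover, on $[0,N]$,
\begin{equation}\label{eq:low1}
|Q_L^{(N)}|\le C\delta,\qquad|E_L^{(N)}|\le C\delta^{3/2},\qquad|M_2(t;L,U)|\le C\delta,
\end{equation}
and on $(0,N]$,
\begin{equation}\label{eq:low2}
Q_W(t)=Q_L(t)+M_2(t;L,U)+\tilde G(t)+O(\delta^{3/2}).
\end{equation}
\end{lemma}

\begin{proof}
1. For $0<r\le1$,
\begin{equation}\label{eq:tails}
\int_{|\xi|\ge r}|\hat W|^2\le r^{4-d}a(rk)\le\delta r^{4-d},\qquad\int_{|\xi|\le r}|\hat W|\le C\delta^{1/2}r^2 .
\end{equation}
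The second inequality follows from the first by Cauchy--Schwarz on dyadic shells. It gives the bound on $L$. The bound on $U$ holds because $\hat U$ vanishes for $|\xi|\le1/2$.

\noindent
2. By Leibniz's rule, $\partial_t^N\big(t^{n-2}M_n(t;L,\dots,L)\big)$ involves only the derivatives $\partial_t^lM_n$ with $l\le N$ and $l+n\ge N+2$. To estimate these, split $\Sigma_n$ into the regions $r/2<\max_a|\xi_a|\le r$, where $r=1,\frac12,\frac14,\dots$. In such a region two of the $|\xi_a|$ are at least $r/(2n)$. So \eqref{eq:young} and \eqref{eq:tails} give
\[
|\partial_t^lM_n(t;L,\dots,L)|\le C\sum_rn^2(nr)^{2l}\,\delta\Big(\frac r{2n}\Big)^{4-d}(C\delta^{1/2}r^2)^{n-2}\le(C'\delta^{1/2})^n .
\]
The sum converges because $2l+2n-d>0$. Summing \eqref{eq:Q} over $n\ge2$, and over $n\ge3$, gives the first two bounds in \eqref{eq:low1}.

\noindent
3. The derivative of $Z_{L+\sigma U}(t)$ at $\sigma=0$ is $-t\Tr(Ue^{-tH_L})$. Hence, by \eqref{eq:Z} and \eqref{eq:Q},
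\begin{equation}\label{eq:taylor}
Q_W(t)=Q_L(t)+\sum_{n\ge2}\frac{(-t)^{n-2}}{(n-1)!}M_n(t;U,L,\dots,L)+\tilde G(t).
\end{equation}
In $M_n(t;U,L,\dots,L)$ we have $|\xi_1|\ge1/2$, so some other $|\xi_a|$ is at least $1/(2n)$. By \eqref{eq:young} and \eqref{eq:tails}, this form is at most $(C\delta^{1/2})^n$ in absolute value. The remaining claims follow.
\end{proof}

\subsection{The reference potential}

\begin{lemma}\label{lem:ref}
Let $\||\nabla|^{d/2-2}V_0\|_2\le\delta$, and form $W,L,U,G$ from $V=V_0$ at any scale $k>0$. Then $G\le C\delta^2$ on $[\frac12,N]$. On $\{0\}\cup[\frac12,N]$, the function $Q_W$ differs by $O(\delta^2)$ from a polynomial of degree less than $N$.
\end{lemma}

\begin{proof}
1. At every scale, $a\le\int|\xi|^{d-4}|\hat V_0|^2\le\delta^2$. So Lemma \ref{lem:low} applies with $\delta^2$ in place of $\delta$. Also $\|W\|_{d/2}=\|V_0\|_{d/2}\le C\delta$. It follows that $H_W\ge0$, that $H_L\ge-1$, and that $\|U\|_p\le C\delta$ for $2\le p\le d/2$.

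If $s+s'\in[\frac12,N]$, then one of $s,s'$ is at least $\frac14$. Hence, by \eqref{eq:FK1} and \eqref{eq:FK2},
\begin{equation}\label{eq:href}
h(s,s')\le C\|Ue^{-H_L/8}\|_{\HS}^2+C\|Ue^{-H_W/8}\|_{\HS}^2\le C\delta^2+C\|v(\tfrac18)\|_1,
\end{equation}
where $v(s)=e^{-sH_{2W}}(U^2)$ is the nonnegative solution of $\partial_sv=\Delta v-2Wv$ with $v(0)=U^2$.

\noindent
2. Let $p=5/4$ and $r=pd/(d-2)$. Since $\|W\|_{d/2}$ is small, the inequalities of Sobolev and H\"older give
\[
\frac1p\frac d{ds}\int v^p=-\frac{4(p-1)}{p^2}\|\nabla v^{p/2}\|_2^2-2\int Wv^p\le-c\|v\|_r^p .
\]
Thus $\int_0^1\|v\|_r\,ds\le C\|v(0)\|_p=C\|U\|_{5/2}^2\le C\delta^2$. Next,
\[
\frac d{ds}\|v\|_1=-2\int Wv\le2\|W\|_{d/2}\|v\|_{d/(d-2)}\le\|v\|_1+\|v\|_r .
\]
Gronwall's lemma yields $\|v(\frac18)\|_1\le C\delta^2$. By \eqref{eq:href} and \eqref{eq:G1}, $G\le C\delta^2$ on $[\frac12,N]$.

\noindent
3. Lemma \ref{lem:low} now gives $Q_W=Q_L+O(\delta^2)$ on $[\frac12,N]$. The same holds at $t=0$, because $Q_W(0)-Q_L(0)=M_2(0;L,U)+\frac12\|U\|_2^2$. Since $|Q_L^{(N)}|\le C\delta^2$, Taylor's theorem completes the proof.
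\end{proof}

\subsection{The inductive step}

\begin{lemma}\label{lem:step}
Let $V,V_0$ be as in Proposition \ref{prop:odd}, and form $a$ and $b$ from $V$. Suppose that $a(k')\le\delta$ for all $k'\le k$, and that $b(k)\le\delta$. Then $a(k)+b(k)\le C\gamma\delta$, where $\gamma=1/\log(1/\delta)$.
\end{lemma}

\begin{proof}
1. \emph{Extrapolation to shorter times.} We have $H_W\ge0$ and $H_L\ge-1$. Hence $h(tu,t(1-u))\le e^{t}h(u,1-u)$ for $t\ge1$. By \eqref{eq:G1}, $G\le C\delta$ on $[1,N]$. By Lemma \ref{lem:low}, $Q_W-Q_L=O(\delta)$ there.

Because $Q_V=Q_{V_0}$, identity \eqref{eq:scaling} shows that $Q_W$ is the function described in Lemma \ref{lem:ref}. Together with \eqref{eq:low1}, this implies that on $[\frac12,N]$ the function $Q_W-Q_L$ is within $O(\delta)$ of a polynomial of degree less than $N$. That polynomial is $O(\delta)$ on $[1,N]$, and therefore also on $[\frac12,N]$. Using \eqref{eq:low2} again, we get $G\le C\delta$ on $[\frac12,N]$. Now \eqref{eq:G2} gives
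\begin{equation}\label{eq:Ysmall}
\|Y(t)\|_{\HS}\le C\delta^{1/2},\qquad\tfrac14\le t\le\tfrac N2 .
\end{equation}

\noindent
2. \emph{Comparison with the free semigroup.} Let $\rho(s)=\|e^{-sH_W}-e^{-sH_0}\|$. By \eqref{eq:Ysmall} and the bound on $\|L\|_\infty$, we have $\rho\le C\delta^{1/2}$ on $[\frac14,\frac N2]$. For $s\le\frac14$, inequality \eqref{eq:powers} gives $\rho(s)\le\rho(\frac14)^{4s}$. Therefore
\begin{equation}\label{eq:rho}
\int_0^{N/2}\rho(s)\,ds\le C\gamma .
\end{equation}
By \eqref{eq:FK1}, for $\frac14\le s\le\frac N2$,
\begin{equation}\label{eq:UL}
\|Ue^{-sH_L}\|_{\HS}+\|Ue^{-sH_0}\|_{\HS}\le C\delta^{1/2},\qquad\|U(e^{-sH_L}-e^{-sH_0})\|_{\HS}\le C\delta .
\end{equation}

\noindent
3. \emph{The function $G$ is nearly quadratic in $U$.} Define
\[
h_0(s,s')=\Tr(Ue^{-sH_0}Ue^{-s'H_0}),\qquad Y_0(t)=-\int_0^te^{-sH_0}Ue^{-(t-s)H_0}\,ds .
\]
Let $\frac12\le t\le\frac N2$. We have $h(s,s')=\Tr\big((Ue^{-s'H_L/2})^*e^{-sH_W}Ue^{-s'H_L/2}\big)$, so \eqref{eq:UL} gives
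\begin{equation}\label{eq:hh}
|h(s,2t-s)-h_0(s,2t-s)|\le C\delta\big(\rho(s)+\delta^{1/2}\big),\qquad0\le s\le t .
\end{equation}
Put $\tau=t/2$. By Duhamel's formula,
\[
Y(\tau)e^{-\tau H_L}=-\int_0^\tau e^{-sH_W}Ue^{-(t-s)H_L}\,ds .
\]
By \eqref{eq:rho} and \eqref{eq:UL}, this operator differs from $Y_0(\tau)e^{-\tau H_0}$ by $O(\gamma\delta^{1/2})$ in Hilbert--Schmidt norm. The same is true of the adjoints. Also $\|Y(\tau)^2\|_{\HS}\le C\delta$ by \eqref{eq:Ysmall}. Comparing \eqref{eq:Y2} with the identity $Y_0(t)=Y_0(\tau)e^{-\tau H_0}+e^{-\tau H_0}Y_0(\tau)$, we obtain
\[
\|Y(t)-Y_0(t)\|_{\HS}\le C\gamma\delta^{1/2}.
\]
Insert this and \eqref{eq:hh} into \eqref{eq:G2}, and use \eqref{eq:Ysmall} and \eqref{eq:rho}. Since
\[
\|Y_0(t)\|_{\HS}^2=\int_0^{2t}\min(s,2t-s)\,h_0(s,2t-s)\,ds,
\]
the result is
\[
G(2t)=\int_0^{2t}(2t-s)\,h_0(s,2t-s)\,ds+O(\gamma\delta).
\]
By Duhamel's expansion, the last integral is the coefficient of $\sigma^2$ in $Z_{\sigma U}(2t)$. In view of \eqref{eq:Z} and \eqref{eq:Q}, we have shown that
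\begin{equation}\label{eq:Gquad}
\tilde G(t)=\tfrac12M_2(t;U,U)+O(\gamma\delta),\qquad1\le t\le N .
\end{equation}

\noindent
4. \emph{A finite difference.} By \eqref{eq:low2} and \eqref{eq:Gquad}, $E_W=E_L+O(\gamma\delta)$ on $[1,N]$. This also holds at $t=0$, where both sides vanish. Let
\[
\Phi(f)=\sum_{i=0}^N(-1)^i\binom Nif(i).
\]
This functional annihilates polynomials of degree less than $N$, and $|\Phi(f)|\le\sup_{[0,N]}|f^{(N)}|$. Thus $\Phi(Q_W)=O(\delta^2)$ by Lemma \ref{lem:ref}, and $\Phi(E_W)=O(\gamma\delta)$ by \eqref{eq:low1}. On the other hand, \eqref{eq:M2} gives
\[
\Phi(Q_W)-\Phi(E_W)=\frac{(2\pi)^d}2\int|\hat W(\xi)|^2\int_0^1\big(1-e^{-u(1-u)|\xi|^2}\big)^Ndu\,d\xi\ge c\,a(k).
\]
Hence $a(k)\le C\gamma\delta$. Finally, \eqref{eq:Gquad} gives $b(k)\le C\|U\|_2^2+C\gamma\delta$, and $\|U\|_2^2\le Ca(k)\le C\gamma\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:odd}]
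1. The functions $W,L,U$ depend continuously on $k$ in the Schwartz space. So $a$ is continuous, and so is $b$, by \eqref{eq:taylor} and \eqref{eq:Mbound}.

As $k\to0$, we have $\|W\|_2^2=k^{d-4}\|V\|_2^2\to0$. Hence $a(k)\to0$. Also $Q_L(1)\to0$ by \eqref{eq:Mbound}, since $\|\hat L\|_1\le C\|L\|_2$. Lemma \ref{lem:low} then shows that
\[
(4\pi)^{d/2}b(k)=k^{d-4}Q_V(k^{-2})+o(1),\qquad k\to0 .
\]
The same relation holds for $V_0$. Since $Q_V=Q_{V_0}$, Lemma \ref{lem:ref} gives $\limsup_{k\to0}b(k)\le C\delta^2<\delta$.

\noindent
2. Consider the set of $k>0$ such that $a\le\delta$ and $b\le\delta$ on $(0,k]$. By step 1, it is nonempty and closed in $(0,\infty)$. If $\delta$ is so small that $C\gamma\le1/2$ in Lemma \ref{lem:step}, it is also open. So it is all of $(0,\infty)$. Lemma \ref{lem:low} and \eqref{eq:scaling} now give $\|P_kV\|_\infty\le C\delta^{1/2}k^2$ for every $k>0$.
\end{proof}

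\section{Appendix: Standard estimates}\label{sec:standard}

\subsection{Heat kernels}
Let $W$ be bounded and real. The Feynman--Kac formula gives
\begin{equation}\label{eq:FK1}
|e^{-sH_W}(x,y)-e^{-sH_0}(x,y)|\le\big(e^{s\|W\|_\infty}-1\big)\,e^{-sH_0}(x,y).
\end{equation}
The Cauchy--Schwarz inequality, applied to the expectation in that formula, gives
\begin{equation}\label{eq:FK2}
e^{-sH_W}(x,y)^2\le(4\pi s)^{-d/2}\,e^{-sH_{2W}}(x,y).
\end{equation}
If $U$ is bounded and rapidly decreasing, then $Ue^{-sH_W}$ is of trace class, locally uniformly in $s>0$ \cite[section B.9]{Si}. Each Duhamel integrand in section \ref{sec:odd} contains such a factor, or its adjoint, with $s$ bounded below. This justifies taking traces under those integrals.

\subsection{Fractional powers}
For bounded operators $A,B\ge0$ and $0<\theta\le1$,
\begin{equation}\label{eq:powers}
\|A^\theta-B^\theta\|\le\|A-B\|^\theta .
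\end{equation}
This is \cite[Theorem X.1.1]{Bh}, and the proof is the same for operators as for matrices. If $r=\|A-B\|$, operator monotonicity gives $A^\theta\le(B+r)^\theta\le B^\theta+r^\theta$, and the roles of $A$ and $B$ can be exchanged.

\end{document}
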